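\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,url}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\cris}{{\mathrm{cris}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}
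\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Drinfeld's theorems on crystals and isocrystals]
{A short proof of Drinfeld's theorems on crystals and isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld described crystals, their cohomology, and isocrystals on a
Frobenius-smooth scheme $X$ in terms of a flat groupoid acting on
$W(X_{\perf})$. We deduce these results from one formula, which gives the
product of $W(X_{\perf})$ with an arbitrary divided power thickening. The
proof uses no lift of $X$ to characteristic zero, no connections, and no
descent theory for Banach modules.
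\end{abstract}

\keywords{Crystal, isocrystal, $p$-basis, divided powers, groupoid}
\subjclass[2020]{Primary 14F30}

\maketitle

\section{Introduction}

The letter $p$ denotes a prime, and PD means ``divided power''.

\subsection{Two theorems of Drinfeld}
Let $X$ be a Frobenius-smooth $\BF_p$-scheme, i.e., one that locally has a
finite $p$-basis. Apply Fontaine's functor $A_{\cris}$ to the \v{C}ech nerve
of the perfection $X_{\perf}\to X$. The result is a simplicial $p$-adic formal
scheme $\cA_\bullet$ with $\cA_0=W(X_{\perf})$.

Generalizing \cite[Thm.~1.10]{BMS}, Drinfeld proved that $\cA_\bullet$ is the
nerve of a flat affine groupoid $\sG$, and that crystals on $X$ and their
cohomology are quasi-coherent sheaves on the stack $W(X_{\perf})/\sG$ and
their cohomology \cite[Thm.~2.4.2]{Dr}. For Noetherian $X$ he also proved that
isocrystals on $X$ are $\sG$-equivariant vector bundles over
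$\cO_{W(X_{\perf})}\otimes\BQ$, see \cite[Thm.~3.5.6]{Dr}. We give simpler
proofs of both results, which appear below as Theorems~\ref{t:crystals}
and~\ref{t:isocrystals}.

\subsection{The idea of the proof}
\subsubsection{The formula}
Let $X=\Spec B$, and let $x=(x_1,\ldots,x_d)$ be a $p$-basis of $B$. Let
$\Spec C$ be an object of the big crystalline site of $X$, and lift $x$ to
$c\in C^d$. Then the product of $\Spec C$ and $W(X_{\perf})$ in the
crystalline topos is the spectrum of
\begin{equation}\label{e:formula}
C^+:=C\langle\xi\rangle[t^{1/p^\infty}]/(t-c-\xi),
\end{equation}
where $\xi$ and $t$ are $d$-tuples of variables and $C\langle\xi\rangle$ is
the PD polynomial algebra. One proves this by looking at the functor of points
(Proposition~\ref{p:product}).

\subsubsection{Crystals}
The $C$-module $C^+$ is visibly free. For $C=W_r(B_{\perf})$ this is the
flatness of $\sG$. For variable $C$ it provides a functorial flat cover of
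every thickening. The statements about crystals and about cohomology then
follow together, by interchanging two limits.

\subsubsection{Isocrystals}
Since the functions on $\sG$ have an explicit basis, the action of $\sG$ on a
section of a module can be expanded in a series whose coefficients tend to
zero. The coefficients of a nonzero function generate an ideal containing a
power of $p$; this is why isocrystals are vector bundles. The coefficients of
the generators of a lattice span a $\sG$-stable lattice; this is why every
equivariant vector bundle is an isocrystal.

\subsection{Earlier proofs}
\subsubsection{The first theorem}
The proof in \cite{Dr} builds a second groupoid from a local lift of $X$ to
$\BZ_p$, identifies the two quotient stacks, and checks that the two
comparison maps on cohomology agree. It relies on flat base change for PD
hulls and on three results of Berthelot-Messing \cite{BM}: the existence of
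the lift, its lifting property, and the structure of the PD hull of its
diagonal. None of these steps or results is used here.

The closest later arguments are descent arguments in the style of
Fontaine-Messing \cite{FM}: one adjoins $p$-power roots to a thickening and
extends the divided powers by flatness. See Lau \cite[\S 7]{La} and
Bhatt-Lurie \cite[Appendix~F]{BL}; see also \cite[Thm.~3.2.3]{Gr} and
\cite[Prop.~2.4.5]{Bh} for related statements. We borrow this device. In our
notation it produces the cover $C[t^{1/p^\infty}]/(t-c)$, which depends on $c$
and leaves the flatness of $\sG$ to be proved separately. Adding the variables
$\xi$ turns the cover into a product. So one verification yields both flatness
and descent, and no new topology on the crystalline site is needed. Formula
\eqref{e:formula} is the analog of the classical formula $C\langle\xi\rangle$
for the product with a smooth lift. For $C=W_r(B_{\perf})$ it is implicit in
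\cite[\S 2.5]{Dr}.

\subsubsection{The second theorem}
In \cite[\S 3.6]{Dr} one takes the \emph{largest} stable submodule of a
lattice, following \cite[Thm.~1.9]{O}. It is not visibly finitely generated,
so one works with Banach modules and proves descent theorems for them and for
finite generation. (Mathew \cite{Ma} later extended this theory.) We take the
\emph{smallest} stable module containing a lattice, whose finite generation is
immediate. This is a $p$-adic version of Serre's argument for comodules
\cite{Se}; a similar construction for connections is used in
\cite[\S 4.5]{Ke}. The general descent theorems of \cite{Dr} are neither used
nor reproved.

Our proof of local projectivity keeps two ideas from
\cite[\S\S 2.8, 3.4]{Dr}, namely Fitting ideals and the divisibility of Taylor
coefficients by factorials. It dispenses with the Noetherian lift, the
connection, and the action of the formal additive group.

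\section{Crystals and crystalline cohomology}\label{s:crystals}

\subsection{Frobenius-smooth schemes}
Elements $x_1,\ldots,x_d$ of an $\BF_p$-algebra $B$ form a \emph{$p$-basis} if
the monomials $x^\alpha$ with $0\le\alpha_i<p$ are a basis of $B$, viewed as a
module over itself via Frobenius. An $\BF_p$-scheme is \emph{Frobenius-smooth}
if it has an open cover by spectra of such algebras \cite[\S 2.1]{Dr}. From
now on $X$ is a scheme of this type.

An algebra $B$ with a $p$-basis $x$ is reduced, and the definition says that
$B^{1/p}=B[t^{1/p}]/(t-x)$. Iterating, we get
\begin{equation}\label{e:perfection}
B_{\perf}=B[t^{1/p^\infty}]/(t-x).
\end{equation}
The index $\alpha$ will always run through $\BZ_{\ge0}^d$, and $\beta$ through
$(\BZ[1/p]\cap[0,1))^d$. Thus the monomials $t^\beta$ are a basis of
$\BZ[t^{1/p^\infty}]$ over $\BZ[t]$.

\subsection{Recollections on PD thickenings}
\subsubsection{The category $\cT$}
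By a \emph{thickening} we mean a scheme $T$ on which $p$ is nilpotent,
together with a closed subscheme $\bar T$, a morphism $\bar T\to X$, and a PD
structure on the ideal of $\bar T$ compatible with that of $p\BZ_p$.
Thickenings form a category\footnote{We fix a universe, so that limits over
$\cT$ make sense.} $\cT$; with the Zariski topology, this is the big absolute
crystalline site of $X$. It is the union of the full subcategories $\cT_r$
defined by the condition $p^r=0$. An affine thickening is written as a pair
$(C,J)$, where $J\subset C$ is the PD ideal.

\subsubsection{Crystals}
All crystals are crystals of quasi-coherent $\cO$-modules. It is standard that
the big and small sites have the same crystals, with the same
cohomology\footnote{The reason is that for $X=\Spec B$ an affine thickening
$(C,J)$ has a universal morphism to a thickening of $X$ itself, namely to the
spectrum of $C\times_{C/J}B$.} \cite[III.4, IV.1]{B74}. Therefore
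\begin{equation}\label{e:limits}
\{\text{Crystals on }X\}=\lim_{T\in\cT}\QCoh(T),\qquad
R\Gamma_{\cris}(X,M)=\lim_{T\in\cT}R\Gamma(T,M_T).
\end{equation}
Limits of categories and of complexes are understood in the homotopy sense,
and $\Tot$ denotes the limit of a cosimplicial object. The first equality in
\eqref{e:limits} is the definition of a crystal. The second one is a general
property of sites.\footnote{Let $I^\bullet$ be an injective resolution of $M$.
Each $I^q$ is injective as a presheaf, so it is acyclic for $\lim_T$, which is
the functor of global sections. The complex $I^\bullet(T)$ computes
$R\Gamma(T,M_T)$.}

\begin{lem}\label{l:rigidity}
Let $J$ be an ideal of a ring $D$. Suppose that $p\in J$ and that there is an
$N$ such that $a^N=0$ for all $a\in J$. Then

(a) every sequence $(a_n)_{n\ge0}$ in $D/J$ with $a_{n+1}^p=a_n$ lifts
uniquely to such a sequence in $D$;

(b) if $S$ is a perfect $\BF_p$-algebra, every homomorphism $S\to D/J$ lifts
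uniquely to a homomorphism $W(S)\to D$.
\end{lem}

\begin{proof}
A power of Frobenius kills $J/pD$, so $D/pD$ and $D/J$ have the same
projective limit under Frobenius. This reduces us to the case $J=pD$, in which
(a) is the usual Teichm\"uller lifting and (b) is the universal property of
the Witt vectors of a perfect ring.
\end{proof}

The lemma applies to affine thickenings because $a^p=p!\,\gamma_p(a)$ for $a$
in a PD ideal.

\subsubsection{The simplicial formal scheme $\cA_\bullet$}
Let $R$ be an $\BF_p$-algebra with surjective Frobenius, and let $R^\flat$ be
its projective limit under Frobenius. Recall that $A_{\cris}(R)$ is the
$p$-adically completed PD hull of $W(R^\flat)\to R$ over $(\BZ_p,p\BZ_p)$. By
Lemma~\ref{l:rigidity}(b), PD homomorphisms from $A_{\cris}(R)$ to an affine
thickening $(D,J)$ correspond bijectively to homomorphisms $R\to D/J$. This is
Fontaine's universal property \cite[\S 2.2]{F94}.

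Let $\cP_n$ be the $(n+1)$-st fiber power of $X_{\perf}$ over $X$. Set
\[
\cA_n:=A_{\cris}(\cP_n),\qquad \cA_{n,r}:=\cA_n\otimes\BZ/p^r\BZ,\qquad
Y_r:=\cA_{0,r}=W_r(X_{\perf}).
\]
The universal property says that
\begin{equation}\label{e:points}
\Hom_{\cT}(T,\cA_{n,r})=\Hom_X(\bar T,\cP_n)\qquad\text{for }T\in\cT_r.
\end{equation}
So $\cA_{n,r}$ is the $(n+1)$-st power of $Y_r$ in the category $\cT_r$:
\begin{equation}\label{e:powers}
\cA_{\bullet,r}=Y_r^{\bullet+1}.
\end{equation}
Below, products are taken in $\cT_r$ and fiber products are taken in the
category of schemes.

\subsection{Formulation of the result}
As in \cite{Dr}, quotient stacks are formed in the fpqc topology. For a
$p$-adic formal scheme or stack, $\QCoh$ and $R\Gamma$ are defined by passing
to the limit over the reductions modulo $p^r$.

\begin{thm}[Drinfeld]\label{t:crystals}
Suppose that $X$ is Frobenius-smooth.

(i) There is a groupoid $\sG$ on $W(X_{\perf})$ with nerve $\cA_\bullet$, and
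both projections $\sG\to W(X_{\perf})$ are flat and affine.

(ii) Evaluation on $\cA_\bullet$ is an equivalence from the category of
crystals on $X$ to $\QCoh(W(X_{\perf})/\sG)$.

(iii) For every crystal $M$, it induces an isomorphism
$R\Gamma_{\cris}(X,M)\iso R\Gamma(W(X_{\perf})/\sG,M)$.
\end{thm}

The proof occupies \S\ref{ss:product}--\ref{ss:proof23}.

\subsection{The product of a thickening and $Y_r$}\label{ss:product}

\begin{prop}\label{p:product}
Let $T=(C,J)\in\cT_r$ be an affine thickening such that $\bar T$ maps to an
open subscheme $\Spec B\subset X$ with $p$-basis $x$. Let $c_i\in C$ lift the
image of $x_i$ in $C/J$. Then the product $T\times Y_r$ exists, and its
underlying scheme is the spectrum of
\[
C^+=C\langle\xi\rangle[t^{1/p^\infty}]/(t-c-\xi).
\]
The $C$-module $C^+$ is free with basis $\xi^{[\alpha]}t^\beta$.
\end{prop}

\begin{proof}
Let $K\subset C\langle\xi\rangle$ be the PD ideal generated by $J$ and $\xi$.
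The ring $C^+$ is free over $C\langle\xi\rangle$ with basis $t^\beta$, which
proves the last assertion. Divided powers extend along flat homomorphisms
\cite[Tag 07H1]{St}, so $(C^+,KC^+)$ is a thickening over $T$.

Let $(D,J_D)$ be any affine thickening over $T$. A PD homomorphism
$C\langle\xi\rangle\to D$ over $C$ is a choice of elements $\xi_i\in J_D$. An
extension of it to $C^+$ is a choice of compatible $p$-power roots of the
elements $t_i=c_i+\xi_i$, and any such extension respects divided powers. So
the following data are equivalent:
\begin{enumerate}
\item a PD homomorphism $C^+\to D$ over $C$;
\item compatible sequences $(t_i^{1/p^n})_{n\ge0}$ in $D$ such that
$t_i\equiv x_i \bmod J_D$;
\item compatible $p$-power roots of the elements $x_i$ in $D/J_D$
(by Lemma~\ref{l:rigidity}(a));
\item a $B$-algebra homomorphism $B_{\perf}\to D/J_D$
(by \eqref{e:perfection});
\item a morphism of thickenings $\Spec D\to Y_r$ (by \eqref{e:points}).
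\end{enumerate}
This is the universal property of the product.
\end{proof}

\begin{cor}\label{c:product}
For every $T\in\cT_r$ the product $T^+:=T\times Y_r$ exists, and the
projection $T^+\to T$ is affine and faithfully flat. For every morphism
$T_1\to T$ in $\cT_r$, the map $T_1^+\to T_1\times_TT^+$ is an isomorphism of
schemes.
\end{cor}

\begin{proof}
By their universal property, the local products of
Proposition~\ref{p:product} glue. The last assertion is local. It follows from
the formula for $C^+$ if one uses on $T_1$ the images of the lifts $c_i$
chosen on $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crystals}(i)}
Apply Corollary~\ref{c:product} to the last projection $Y_r^n\to Y_r$. In view
of \eqref{e:powers}, we get
\begin{equation}\label{e:Segal}
\cA_n=\cA_{n-1}\times_{\cA_0}\cA_1 .
\end{equation}
So $\cA_\bullet$ is the nerve of a category. It is a groupoid, with inversion
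given by transposing the factors of $Y_r\times Y_r$. The two projections
$Y_r\times Y_r\to Y_r$ are flat and affine by Corollary~\ref{c:product}. \qed

\subsection{Proof of Theorem~\ref{t:crystals}(ii)--(iii)}\label{ss:proof23}
We use the following form of a standard cofinality argument.

\begin{lem}\label{l:formal}
Let $Y$ be an object of a category $\cC$ such that $T\times Y$ exists for all
$T\in\cC$. Let $F$ be a contravariant functor on $\cC$ with values in
categories or in complexes. Suppose that
$F(T)\iso\Tot F(T\times Y^{\bullet+1})$ for all $T$. Then the evaluation map
$\lim_TF(T)\to\Tot F(Y^{\bullet+1})$ is an equivalence.
\end{lem}

\begin{proof}
Let $Z=Y^{n+1}$. The functor $\cC\to\cC/Z$ given by $T\mapsto T\times Z$ is a
right adjoint, so it is cofinal \cite[Thm.~4.1.3.1]{Lu}. Since $Z$ is the
final object of $\cC/Z$, we get $F(Z)\iso\lim_TF(T\times Z)$. Hence both
pullback maps
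\[
\lim_TF(T)\longrightarrow
\lim_T\Tot F(T\times Y^{\bullet+1})=\Tot\lim_TF(T\times Y^{\bullet+1})
\longleftarrow\Tot F(Y^{\bullet+1})
\]
are equivalences. The left one is the evaluation map followed by the right
one.
\end{proof}

\subsubsection{End of the proof}
Take $\cC=\cT_r$ and $Y=Y_r$. By Corollary~\ref{c:product}, the simplicial
scheme $T\times Y_r^{\bullet+1}$ is the \v{C}ech nerve of the affine
faithfully flat morphism $T^+\to T$. So ordinary flat descent shows that
Lemma~\ref{l:formal} applies to $F(T)=\QCoh(T)$ and to $F(T)=R\Gamma(T,M_T)$.
Writing $\sG_r$ for the reduction of $\sG$ modulo $p^r$, we get
\begin{align*}
\lim_{T\in\cT_r}\QCoh(T)&\iso\Tot\QCoh(\cA_{\bullet,r})=\QCoh(Y_r/\sG_r),\\
\lim_{T\in\cT_r}R\Gamma(T,M_T)&\iso\Tot R\Gamma(\cA_{\bullet,r},M)
=R\Gamma(Y_r/\sG_r,M).
\end{align*}
Now pass to the limit over $r$ and use \eqref{e:limits}. \qed

\begin{rem}
The finiteness of the $p$-basis played no role. So Theorem~\ref{t:crystals}
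holds, with the same proof, if $X$ locally has a possibly infinite $p$-basis.
\end{rem}

\section{Isocrystals}

\emph{In this section $X$ is Noetherian and Frobenius-smooth.}

\subsection{Formulation of the result}
\subsubsection{Coherent crystals}
All the formal schemes $\cA_n$ have the same underlying space as $X$. Let
$\cO_n$ be the structure sheaf of $\cA_n$; it is torsion-free because $\cA_n$
is flat over $\cA_0$. Let $\pr_i:\cA_n\to\cA_0$ and $\pr_{ij}:\cA_n\to\cA_1$
be the projections.

For a $p$-adically complete ring $C$, objects of $\QCoh(\Spf C)$ are the same
as $p$-adically complete $C$-modules \cite[Tag 09B8]{St}, and pullback is the
completed tensor product. Accordingly, we view the value of a crystal $M$ on
$\cA_n$ as a sheaf of $\cO_n$-modules, denoted by $M^n$.

A crystal $M$ is \emph{coherent} if every $M_T$ is of finite type. Each
$T\in\cT_r$ has a flat cover $T^+$ that maps to $Y_r$. So by Nakayama's lemma,
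$M$ is coherent if and only if $M^0$ is of finite type over $\cO_0$. Let
$\Isoc(X)$ be the category of coherent crystals tensored by $\BQ$.

\subsubsection{Equivariant bundles}
Let $\Bun_\BQ(\cA_n)$ be the category of $(\cO_n\otimes\BQ)$-modules that are
locally direct summands of free modules of finite rank. Following
\cite[\S 3.5.5]{Dr}, put
\[
\Bun_\BQ(W(X_{\perf})/\sG):=\Tot\Bun_\BQ(\cA_\bullet).
\]
Its objects are pairs $(E,\varepsilon)$, where $E\in\Bun_\BQ(\cA_0)$ and
$\varepsilon:\pr_1^*E\iso\pr_0^*E$ satisfies the cocycle condition
$\pr_{02}^*\varepsilon=\pr_{01}^*\varepsilon\circ\pr_{12}^*\varepsilon$.

\begin{thm}[Drinfeld]\label{t:isocrystals}
The assignment $M\mapsto M^\bullet\otimes\BQ$ defines an equivalence
\[
\Isoc(X)\iso\Bun_\BQ(W(X_{\perf})/\sG).
\]
\end{thm}

In \S\ref{ss:projectivity}--\ref{ss:ff} we show that the functor is well
defined and fully faithful. Essential surjectivity is proved in
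\S\ref{ss:lattices}--\ref{ss:es}.

\subsection{Charts}\label{ss:charts}
A \emph{chart} is a connected affine open $U=\Spec B\subset X$ equipped with a
$p$-basis $x$. A Noetherian ring with flat Frobenius is regular
\cite[Thm.~2.1]{Ku}, so $B$ is a domain. Given a chart, put
\[
S:=B_{\perf},\qquad A:=\cO_0(U)=W(S),\qquad \Gamma:=\cO_1(U),\qquad
\Gamma_2:=\cO_2(U).
\]
We regard $\Gamma$ and $\Gamma_2$ as $A$-algebras via $\pr_0^*$, and we write
$\eta$ for $\pr_1^*:A\to\Gamma$.

Apply Proposition~\ref{p:product} to $C=A/p^rA$ and the Teichm\"uller lifts
$c_i=[x_i]$. It shows that the elements $e_\lambda:=\xi^{[\alpha]}t^\beta$,
where $\lambda=(\alpha,\beta)$, form a topological basis of $\Gamma$ over $A$.
That is, every element of $\Gamma$ is uniquely of the form
$\sum a_\lambda e_\lambda$, with \emph{coefficients} $a_\lambda\in A$ tending
to zero $p$-adically. By \eqref{e:Segal}, the products
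$\pr_{01}^*(e_\nu)\pr_{12}^*(e_\mu)$ form a topological basis of $\Gamma_2$
over $A$.

\subsection{Local projectivity}\label{ss:projectivity}
Say that an $A$-module $L$ is \emph{projective up to isogeny} if, for some
$k$, the map $p^k\cdot\id_L$ factors through a free module of finite rank.

\begin{prop}\label{p:projectivity}
If $M$ is a coherent crystal and $U$ is a chart, then the $A$-module $M^0(U)$
is projective up to isogeny.
\end{prop}

The proof is based on the next lemma.

\begin{lem}\label{l:coefficients}
If $f\in A$ is nonzero, then the ideal generated by the coefficients of
$\eta(f)$ contains a power of $p$.
\end{lem}

\begin{proof}
Dividing by a power of $p$, we may assume that the image $\bar f\in S$ of $f$
is nonzero. We first expand $f$ in ordinary powers of $\xi=t-[x]$. For $n\ge1$
put
\[
\Lambda_n:=A[t^{1/p^\infty}]/(p^n,\xi_1^{p^n},\ldots,\xi_d^{p^n}).
\]
This is a free $A/p^nA$-module with basis $\xi^\alpha t^\beta$, where all
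$\alpha_i<p^n$. By \eqref{e:perfection} and its image under the $n$-th power
of Frobenius,
\[
\Lambda_n/(p,\xi)=S\otimes_BS,\qquad \Lambda_n/(p)=S\otimes_{B^{p^n}}S .
\]
The ideal $(p,\xi)\subset\Lambda_n$ is nilpotent. So by
Lemma~\ref{l:rigidity}(b), the map $S\to S\otimes_BS$, $s\mapsto1\otimes s$,
lifts uniquely to $\theta_n:A\to\Lambda_n$. By uniqueness the $\theta_n$ are
compatible, so there are elements $f_{\alpha\beta}\in A$ such that
$\theta_n(f)=\sum f_{\alpha\beta}\,\xi^\alpha t^\beta$ for all $n$.

In $\Gamma$ one has $\xi^\alpha=\alpha!\,\xi^{[\alpha]}$, so $\Lambda_n$ maps
to $\Gamma/p^n\Gamma$. Uniqueness in Lemma~\ref{l:rigidity}(b) also shows that
$\theta_n(f)$ maps to $\eta(f)$ in $\Gamma/p^n\Gamma$ and to $1\otimes\bar f$
in $\Lambda_n/(p)$. In particular, the coefficients of $\eta(f)$ are the
elements $\alpha!\,f_{\alpha\beta}$. It now suffices to show that the
$f_{\alpha\beta}$ generate the unit ideal: then finitely many of them do, and
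the ideal in question contains a nonzero integer.

Suppose that all $f_{\alpha\beta}$ lie in a maximal ideal of $A$. It contains
$p$, so it corresponds to a maximal ideal $\fm\subset S$. Put
$\fp:=\fm\cap B$. For every $n$, the element $1\otimes\bar f$ vanishes in
$(S/\fm)\otimes_{B^{p^n}}S$. Since $S$ is integral over $B^{p^n}$, the image
of $B^{p^n}$ in $S/\fm$ is a subfield. Therefore
\[
\bar f\in(\fm\cap B^{p^n})S\subset\fp^{p^n}S\qquad\text{for all }n.
\]
But $S$ is free over $B$, and $\bigcap_j\fp^j=0$ by Krull's theorem. So
$\bar f=0$, a contradiction.
\end{proof}

\subsubsection{Proof of Proposition~\ref{p:projectivity}}
Write $M^0(U)=A^l/N$. Let $s\ge0$ be the largest size of a nonzero minor of a
matrix with columns in $N$, and let $I\ne0$ be the ideal generated by all such
minors of size $s$. It is a Fitting ideal of $M^0(U)$. Fitting ideals of
finitely generated modules commute with base change \cite[Tag 07ZA]{St}, and
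$\pr_1^*M^0\simeq\pr_0^*M^0$. Hence $\eta(I)\subset I\Gamma+p^r\Gamma$ for all
$r$. So for $f\in I$ the coefficients of $\eta(f)$ lie in $I+p^rA$ for all
$r$. By Lemma~\ref{l:coefficients}, we get $p^k\in I+p^{k+1}A$ for some $k$.
Since $1+pA$ consists of units, $p^k\in I$.

The rest is Cramer's rule. The ideal $I$ is generated by the elements
$\delta=\det(\pi V)$, where $V:A^s\to N$ is linear and $\pi:A^l\to A^s$ is a
coordinate projection. The map
\[
V\circ\adj(\pi V)\circ\pi:A^l\to N
\]
sends each $v\in N$ to $\delta v$, because the minors of size $s+1$ of the
matrix $(V\,|\,v)$ vanish. A linear combination of these maps is a map
$u:A^l\to N$ with $u|_N=p^k$. Then $p^k-u$ induces a map $A^l/N\to A^l$, whose
composition with the projection to $A^l/N$ equals $p^k$. \qed

\subsection{Proof of full faithfulness}\label{ss:ff}
\subsubsection{The functor is well defined}\label{sss:well defined}
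Let $L$ be an $A$-module such that $p^k\cdot\id_L$ factors through $A^l$. Then
$L[1/p]$ is a direct summand of $A[1/p]^l$. Let $C$ be a torsion-free
$p$-adically complete $A$-algebra. The kernel and cokernel of
$L\otimes_AC\to L\hotimes_AC$ and the torsion of $L\hotimes_AC$ are killed by
$p^k$, because these three additive functors of $L$ vanish on $A^l$.

Let $M$ be a coherent crystal. By Proposition~\ref{p:projectivity}, we may
take $L=M^0(U)$ and $C=\cO_n(U')$, where $U'\subset U$ is an affine open and
$A$ acts via any projection. We see that $M^0\otimes\BQ\in\Bun_\BQ(\cA_0)$ and
that its pullbacks are the sheaves $M^n\otimes\BQ$. So the functor of
Theorem~\ref{t:isocrystals} is well defined. Since $X$ is quasi-compact, we
also see that a single power of $p$ kills the torsion of all the sheaves
$M^n$.

\subsubsection{End of the proof}
Let $M,N$ be coherent crystals, and let $p^k$ kill the torsion of $N^0$ and
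$N^1$. If a morphism $M^0\to N^0$ vanishes after tensoring by $\BQ$, it is
killed by $p^k$. This proves faithfulness.

Let $\psi:M^0\otimes\BQ\to N^0\otimes\BQ$ be equivariant. After multiplying
$\psi$ by a power of $p$, we may assume that it maps $M^0$ to
$N^0/\text{torsion}$. Composing with $p^k:N^0/\text{torsion}\to N^0$, we get a
map $\varphi:M^0\to N^0$ that induces $p^k\psi$. The two pullbacks of
$\varphi$ are maps $M^1\to N^1$ whose difference takes values in the torsion.
So $p^k\varphi$ is equivariant, and it comes from a morphism of crystals by
Theorem~\ref{t:crystals}(ii). \qed

\subsection{Lattices}\label{ss:lattices}
Let $E\in\Bun_\BQ(\cA_0)$. A \emph{lattice} in $E$ is an $\cO_0$-submodule
$\cL\subset E$ of finite type with $\cL\otimes\BQ=E$. On a sufficiently small
chart $U$, we have $E=P\otimes_A\cO_0$ for a finitely generated projective
$A[1/p]$-module $P$, and $\cL$ is generated by a lattice in $P$, i.e., by a
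finitely generated $A$-submodule $L\subset P$ with $L[1/p]=P$.

\begin{lem}\label{l:lattices}
(i) Every lattice $\cL\subset E$ is an object of $\QCoh(\cA_0)$. Its pullback
under $\pr_i:\cA_n\to\cA_0$ is the submodule of $\pr_i^*E$ generated by $\cL$.

(ii) $E$ contains a lattice.
\end{lem}

\begin{proof}
(i) Let $U$, $P$, $L$ be as above. Write $P$ as a retract of $A[1/p]^l$ and
clear denominators. This shows that $L$ embeds into $A^l$ and is projective up
to isogeny. Being finitely generated and $p$-adically separated, $L$ is
complete.

Let $C=\cO_n(U')$ be as in \S\ref{sss:well defined}. Since $C/p^rC$ is flat
over $A/p^rA$, the module $L\otimes_AC/p^rC$ is flat over $\BZ/p^r\BZ$. So
$L\hotimes_AC$ is torsion-free. It is generated by $L$, and
$(L\hotimes_AC)[1/p]=P\otimes_AC$ by \S\ref{sss:well defined}. Thus
\begin{equation}\label{e:lattice}
L\hotimes_AC=C\cdot L\subset P\otimes_AC,
\end{equation}
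which proves both assertions.

(ii) Lattices exist locally. So it suffices, given lattices $\cL,\cL'$ over
open subsets $V,V'$, to extend $\cL$ to $V\cup V'$. After rescaling $\cL'$, we
have $p^r\cL'\subset\cL\subset\cL'$ on $V\cap V'$ for some $r\ge1$. Then
$\cL/p^r\cL'$ is a finite type submodule, over $V\cap V'$, of the
quasi-coherent sheaf $\cL'/p^r\cL'$ on $W_r(V'_{\perf})$. On a quasi-compact
quasi-separated scheme, such a submodule over a quasi-compact open extends to
a finite type submodule over the whole scheme \cite[Tag 01PF]{St}. The
preimage of this extension in $\cL'$ is a lattice that agrees with $\cL$ on
$V\cap V'$.
\end{proof}

\subsection{Proof of essential surjectivity}\label{ss:es}
Let $(E,\varepsilon)\in\Bun_\BQ(W(X_{\perf})/\sG)$. Choose a lattice
$\cL\subset E$. We will enlarge it to a lattice $\cL^\sharp$ preserved by
$\varepsilon$.

\subsubsection{The lattice $\cL^\sharp$}
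Let $U$, $P$, $L$ be as in \S\ref{ss:lattices}. By \eqref{e:lattice}, each
element of $P\otimes_A\Gamma$ has a unique expansion in the basis $e_\lambda$
with coefficients in $P$ tending to zero. If $L'\subset P$ is a lattice, the
element lies in $\Gamma\cdot L'$ if and only if all its coefficients lie in
$L'$. The same holds for $\Gamma_2$ and its basis from \S\ref{ss:charts}. For
$m\in P$ write
\[
\rho(m):=\varepsilon(\pr_1^*m)=\sum_\lambda\rho_\lambda(m)\,e_\lambda
\in P\otimes_A\Gamma .
\]
Note that $\rho(am)=\eta(a)\rho(m)$ for $a\in A$. Choose generators
$m_1,\ldots,m_q$ of $L$ and set
\[
L^\sharp:=L+\sum_{j,\lambda}A\cdot\rho_\lambda(m_j).
\]
The elements $\rho_\lambda(m_j)$ tend to zero, so all but finitely many of
them lie in $L$. Hence $L^\sharp$ is finitely generated.

Thus $L^\sharp$ is the smallest lattice containing $L$ such that
$\rho(L)\subset\Gamma\cdot L^\sharp$. This description does not involve the
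$p$-basis or the generators, and the formula for $L^\sharp$ is compatible with
shrinking $U$. So the modules $L^\sharp$ glue to a lattice
$\cL^\sharp\subset E$.

\subsubsection{End of the proof}
Apply the cocycle condition to $\pr_2^*m_j$. Linear maps between finitely
generated projective $\Gamma_2[1/p]$-modules are continuous, so we may compute
term by term. We get the identity
\[
\sum_\lambda\rho_\lambda(m_j)\,\pr_{02}^*(e_\lambda)=
\sum_{\mu,\nu}\rho_\nu(\rho_\mu(m_j))\,\pr_{01}^*(e_\nu)\pr_{12}^*(e_\mu)
\]
in $P\otimes_A\Gamma_2$. The left-hand side lies in $\Gamma_2\cdot L^\sharp$,
so all the coefficients $\rho_\nu(\rho_\mu(m_j))$ lie in $L^\sharp$. Therefore
$\rho(L^\sharp)\subset\Gamma\cdot L^\sharp$.

By Lemma~\ref{l:lattices}(i), this means that $\varepsilon$ maps
$\pr_1^*\cL^\sharp$ into $\pr_0^*\cL^\sharp$. The inversion of $\sG$ takes
$\varepsilon$ to $\varepsilon^{-1}$, so this map is an isomorphism. It
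inherits the cocycle condition, again by Lemma~\ref{l:lattices}(i). Hence
$\cL^\sharp$ is a $\sG$-equivariant object of $\QCoh(\cA_0)$ of finite type.
By Theorem~\ref{t:crystals}(ii) it comes from a coherent crystal, and the
image of this crystal is $(E,\varepsilon)$. Theorem~\ref{t:isocrystals} is
proved. \qed

\begin{rem}
The crystal just constructed is $\BZ_p$-flat. So $\Isoc(X)$ does not change if
one allows only $\BZ_p$-flat coherent crystals, in agreement with
\cite[Def.~3.2.2]{Dr}.
\end{rem}

\begin{thebibliography}{BMS}

\bibitem[B74]{B74} P.~Berthelot, \emph{Cohomologie cristalline des sch\'emas
de caract\'eristique $p>0$}, Lecture Notes in Math. \textbf{407}, Springer,
1974.

\bibitem[BM]{BM} P.~Berthelot and W.~Messing, \emph{Th\'eorie de Dieudonn\'e
cristalline III}, in: The Grothendieck Festschrift, Vol.~I, Progr. Math.
\textbf{86}, Birkh\"auser, 1990, 173--247.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and
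stacks}, arXiv:2611.13877.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology},
arXiv:2201.06120.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Topological
Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IHES
\textbf{129} (2019), 199--310.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{A stacky approach to crystals},
arXiv:1810.11853.

\bibitem[F94]{F94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques},
Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[FM]{FM} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and
$p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987), 179--207.

\bibitem[Gr]{Gr} L.~Grammatica, \emph{Some applications of the Nygaard
filtration and quasisyntomic descent in positive characteristic},
arXiv:2507.08568.

\bibitem[Ke]{Ke} K.~S.~Kedlaya, \emph{\'Etale and crystalline companions, II},
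arXiv:2008.13053.

\bibitem[Ku]{Ku} E.~Kunz, \emph{Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[La]{La} E.~Lau, \emph{Divided Dieudonn\'e crystals},
arXiv:1811.09439.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies
\textbf{170}, Princeton University Press, 2009.

\bibitem[Ma]{Ma} A.~Mathew, \emph{Faithfully flat descent of almost perfect
complexes in rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022),
no.~5, 106938.

\bibitem[O]{O} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II:
convergent isocrystals}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Groupes de Grothendieck des sch\'emas en
groupes r\'eductifs d\'eploy\'es}, Publ. Math. IHES \textbf{34} (1968),
37--52.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project},
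\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
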